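# A short proof of the detection theorems for planted circular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameen and Hajek proved four theorems on detecting a planted set of phase-coherent angles. We give one short, self-contained proof of all four. The converses follow from one formula involving the autocorrelation of the signal density. The false-alarm bounds follow from one lemma that removes the unknown phase. We also correct a numerical factor in one printed bound, which affects none of the detection conditions. As a by-product, we find the sharp constant for a planted hard cluster of size $N^\alpha$, $0<\alpha<1/2$.

## 1. Statement

### Models and tests

We scale the circle to $\mathbb T=\mathbb R/\mathbb Z$, so the point $x$ represents the angle $2\pi x$. Let $f$ be a probability density on $\mathbb T$ with $R=\int f^2<\infty$. Note that $R\ge1$.

Under the null law $Q$, the observations $X_\ell$ are independent and uniform. Under the alternative $P$, we draw a set $S^*$ of coordinates and an independent uniform phase $\Theta$. Given these, the $X_\ell$ are independent, with density $f(\cdot-\Theta)$ for $\ell\in S^*$ and uniform otherwise. There are two settings.

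* **Flat.** There are $N$ coordinates, and $S^*$ is a uniform $K$-subset.
* **Community.** The coordinates are the edges of the complete graph on $n$ vertices, and $S^*=E(C^*)$ is the set of edges inside a uniform $k$-set $C^*$. Here $k\ge2$, and we write $m=\binom k2$.

Ameen and Hajek [1] consider two signals.

* **Hard cluster.** Here $f=\tau^{-1}\mathbf 1_{[-\tau/2,\tau/2]}$ and $R=1/\tau$. Centring the arc does not change $P$.
* **Von Mises.** Here $f(x)=e^{\kappa\cos2\pi x}/I_0(\kappa)$ with $\kappa>0$ and $I_0(\kappa)=\int e^{\kappa\cos 2\pi x}dx$. Thus $R=I_0(2\kappa)/I_0(\kappa)^2$. Put $A=\int f(x)\cos (2\pi x)\,dx=I_1(\kappa)/I_0(\kappa)$.

They analyse three tests.

* The *flat interval test* rejects $Q$ if some arc of length $\tau$ contains at least $\gamma$ observations.
* The *community interval test* rejects if, for some $k$-set $C$, some arc of length $\tau$ contains all $X_\ell$ with $\ell\in E(C)$.
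* The *coherence test* rejects if $\big|\sum_{\ell\in E(C)}e^{2\pi iX_\ell}\big|\ge\beta$ for some $k$-set $C$.

Always $0<\tau<1$, and for the hard cluster the window has the length of the planted arc. Write $p_{\rm fa}=Q(\text{reject})$ and $p_{\rm miss}=P(\text{accept})$. Strong detection means that both tend to $0$. Weak detection is impossible when the total variation distance $\mathrm{TV}=\mathrm{TV}(P,Q)$ tends to $0$.

### The theorem

We state the four theorems of [1] together, as finite-sample bounds. The brackets name the corresponding parts of [1].

**Theorem.**

**(I1)** [Theorems 3(b), 4(b)] In the community setting, for any $f$,
$$4\,\mathrm{TV}^2\le \exp\Big\{\frac{k^2}{n}\big(R^{(k-1)/2}-1\big)\Big\}-1 .$$

**(I2)** [Theorem 2(b)] In the flat setting, for any $f$,
$$4\,\mathrm{TV}^2\le\exp\Big\{\frac{K^2}{N}(R-1)-\log R\Big\}.$$

**(I3)** [Theorem 1(b)] For the flat hard cluster with $\tau\le1/2$,
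$$4\,\mathrm{TV}^2\le\frac{2N\tau^2}{K^2}\Big(1+\frac K{N\tau}\Big)^{K+1}.$$

**(D1)** [Theorem 1(a), case A1] For the flat hard cluster, the interval test with $\gamma=K$ has
$$p_{\rm miss}=0,\qquad p_{\rm fa}\le e\,\frac{N^K\tau^{K-1}}{(K-1)!}.$$

**(D2)** [Theorem 1(a), case A2, and Theorem 2(a)] In the flat setting, for any $f$, put
$$g=K\Big(\int_{-\tau/2}^{\tau/2}f(x)\,dx-\tau\Big),\qquad \sigma^2=N\tau+g .$$
For the hard cluster, $g=K(1-\tau)$ and one may take $\sigma^2=(N-K)\tau$ instead. If $c>0$ and $\Delta=g-c\sigma\ge0$, then the interval test with $\gamma=N\tau+\Delta$ has
$$p_{\rm miss}\le c^{-2},\qquad p_{\rm fa}\le e^7N\exp\Big\{-\frac{\Delta^2}{2N\tau+\Delta}\Big\}.$$

**(D3)** [Theorems 3(a), 4(a)] The community interval test has
$$p_{\rm fa}\le m\,\tau^{m-1}(en/k)^k .$$
For the hard cluster, $p_{\rm miss}=0$. For the von Mises signal,
$$p_{\rm miss}\le\frac{2m\,e^{\kappa\cos\pi\tau}}{\pi I_0(\kappa)\,\kappa\sin\pi\tau}.$$

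**(D4)** [Theorem 4(a)] For the von Mises community, let $0<\epsilon<1$ and let $B\ge3$ be an integer. The coherence test with $\beta=(1-\epsilon/4)mA$ has
$$p_{\rm fa}\le B\,(en/k)^k\,e^{-(1-\epsilon/4)^2mA^2\cos^2(\pi/B)},\qquad p_{\rm miss}\le e^{-\epsilon^2mA^2/32}.$$

The hypotheses in [1] say that these right-hand sides tend to zero. For example, the hypotheses corresponding to (D2) include $c\to\infty$, $\Delta\ge1-\tau$ and $\Delta^2/(2N\tau+\Delta)-\log N\to\infty$. So every detection and impossibility conclusion of Theorems 1–4 of [1] follows, with the same tests, thresholds and hypotheses.

The explicit bounds in (D3) and (D4) are those of [1], with one exception. The von Mises miss bound in (D3) is printed there smaller by a factor $4\pi$. That version is false, as Section 5.1 shows. A constant factor does not affect whether the bound tends to zero.

### Previous work and what is new

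The only earlier proof I know is that of [1], which treats the four models in four sections. The new contribution is the proof in Sections 2 and 3. It needs no convex-order theorem, no Bessel-function identities, no binomial lower-tail bounds and no discretization of the phase. It also proves (I1), (I2) and (D2) for every square-integrable density. Section 4 compares the two proofs. The sharp constant in Section 5.2 is an additional result.

Several ingredients are known. The second-moment method for mixtures is standard [2, 5, 7]. The expansion in (3) is essentially Chvátal's [4]. Lemma 2 is an instance of the usual averaging argument for an invariant measure. From [1] I keep the inequality $\binom j2\le j(k-1)/2$, the union bounds over planted sets, and the idea of using the mean and maximum of the pair correlation, which appears there for the von Mises signal.

## 2. Proof of the impossibility bounds

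Let
$$\rho(\theta)=\int f(x)f(x-\theta)\,dx$$
be the autocorrelation of $f$. By Cauchy–Schwarz and Fubini,
$$0\le\rho\le R,\qquad\int\rho=1. \tag{1}$$
Let $S$ be an independent copy of $S^*$, and let $J=|S\cap S^*|$. We use the convention $0^0=1$.

**Lemma 1.** In both settings, $\displaystyle 1+4\,\mathrm{TV}^2\le\int \mathbb E\,\rho(\theta)^J\,d\theta$.

*Proof.* The likelihood ratio $dP/dQ$ is
$$L=\int L_\theta\,d\theta,\qquad L_\theta=\mathbb E_S\prod_{\ell\in S}f(X_\ell-\theta).$$
Under $P$, given $(S^*,\Theta)$, the factors $f(X_\ell-\theta)$ are independent. Each has mean $\rho(\theta-\Theta)$ if $\ell\in S^*$ and mean $1$ otherwise. Hence
$$\mathbb E_P[L_\theta\mid\Theta]=\mathbb E_J\,\rho(\theta-\Theta)^J. \tag{2}$$
Integrate over $\theta$, and use
$$4\,\mathrm{TV}^2=(\mathbb E_Q|L-1|)^2\le\mathbb E_QL^2-1=\mathbb E_PL-1.\qquad\square$$

Next let $U$ be a uniform $K$-subset of $[N]$, and let $V$ be a fixed $K$-subset. A given set of size $t\le K$ lies in $U$ with probability $\prod_{r=0}^{t-1}\frac{K-r}{N-r}\le(K/N)^t$. So for $u\ge0$ the binomial theorem gives
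$$\mathbb E(1+u)^{|U\cap V|}=\sum_{T\subseteq V}u^{|T|}\Pr(T\subseteq U)\le\Big(1+\frac{uK}N\Big)^K\le e^{uK^2/N}. \tag{3}$$

Each converse now follows by bounding $\rho^J$ pointwise in Lemma 1 and applying (3).

**Proof of (I1).** If the two communities share $j$ vertices, then $J=\binom j2\le j(k-1)/2$. Hence $\rho^J\le(R^{(k-1)/2})^j$. Apply (3) to the vertex sets, with $u=R^{(k-1)/2}-1$. $\square$

**Proof of (I2).** We have $\rho^J\le1+\rho R^{J-1}$: the first term covers $J=0$ and the second covers $J\ge1$. By (1) and (3),
$$4\,\mathrm{TV}^2\le R^{-1}\,\mathbb ER^J\le R^{-1}e^{(R-1)K^2/N}.\qquad\square$$

**Proof of (I3).** Here $\rho(\theta)=(\tau-|\theta|)_+/\tau^2$ for $|\theta|\le1/2$. Use $\rho^J\le1$ for $|\theta|\ge\tau$, and $\rho^J\le(1+\rho)^J$ elsewhere. By (3) and the linear substitution $u=\rho(\theta)$,
$$
\begin{aligned}
4\,\mathrm{TV}^2&\le2\int_0^\tau\Big(1+\frac{\rho(\theta)K}N\Big)^Kd\theta
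=2\tau^2\int_0^{1/\tau}\Big(1+\frac{uK}N\Big)^Kdu\\
&\le\frac{2N\tau^2}{K(K+1)}\Big(1+\frac K{N\tau}\Big)^{K+1}.\qquad\square
\end{aligned}
$$

## 3. Proof of the bounds for the tests

### False alarms

Write $x-\theta$ for the data $x$ with every coordinate rotated by $-\theta$. The next lemma replaces a search over all phases by an event at phase zero.

**Lemma 2.** Let $G$ and $F$ be events. Suppose that for every $x\in G$ the set $\{\theta:x-\theta\in F\}$ has measure at least $\delta>0$. Then $Q(G)\le Q(F)/\delta$.

*Proof.* Since $Q$ is rotation invariant, $Q(F)=\mathbb E_Q\int\mathbf 1_F(X-\theta)\,d\theta\ge\delta\,Q(G)$. $\square$

Points that lie in $[a,a+\tau]$ are moved into $[0,\tau+\delta]$ by subtracting any $\theta\in[a-\delta,a]$. So for $0<\delta\le1$, Lemma 2 lets us replace "some arc of length $\tau$" by the fixed arc $[0,\tau+\delta]$, at the cost of a factor $1/\delta$. An arc of length at least $1$ means the whole circle.

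**(D1) and (D3).** Take $\delta=\tau/s$. Then $s$ specified observations lie in a common arc of length $\tau$ with probability at most
$$(\tau+\delta)^s/\delta\le e\,s\,\tau^{s-1}.$$
For (D1), put $s=K$ and sum over the $\binom NK\le N^K/K!$ sets. For (D3), put $s=m$ and sum over the $\binom nk\le e^{-1}(en/k)^k$ communities. The last inequality follows from $\log k!\ge\int_1^k\log t\,dt$.

**(D2).** Put $\mu=N\tau$ and take $\delta=1/N$. Then $p_{\rm fa}\le N\Pr(Y\ge\mu+\Delta)$, where $Y$ is binomial with mean at most $\mu+1$.

Let $t=2\Delta/(2\mu+\Delta)\in[0,2)$. Comparing power series gives $e^t-1\le t/(1-t/2)=\Delta/\mu$. Also $e^t-1<7$. Since $\mathbb Ee^{tY}\le e^{(\mu+1)(e^t-1)}$, Markov's inequality gives
$$\Pr(Y\ge\mu+\Delta)\le e^{7+\Delta-t(\mu+\Delta)}=e^{7-\Delta^2/(2\mu+\Delta)}. \tag{4}$$

**(D4).** If $\xi_1,\dots,\xi_m$ are independent and $\mathbb Ee^{t\xi_\ell}\le e^{vt^2/2}$ for $t\ge0$, then Markov's inequality with $t=b/(mv)$ gives
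$$\Pr\Big(\sum_\ell\xi_\ell\ge b\Big)\le e^{-b^2/(2mv)}\qquad(b\ge0). \tag{5}$$
Under $Q$ this applies to $\xi_\ell=\cos2\pi X_\ell$ with $v=1/2$, because
$$\mathbb E_Qe^{t\cos 2\pi X_\ell}=\sum_{j\ge0}\frac{(t^2/4)^j}{(j!)^2}\le e^{t^2/4}.$$

Fix $C$ and put $W=\sum_{\ell\in E(C)}e^{2\pi iX_\ell}$. If $|W|\ge\beta$, then $\operatorname{Re}(e^{-2\pi i\theta}W)\ge\beta\cos(\pi/B)$ for all $\theta$ in an arc of length $1/B$. By Lemma 2 and (5),
$$Q(|W|\ge\beta)\le B\,Q\big(\operatorname{Re}W\ge\beta\cos(\pi/B)\big)\le B\,e^{-\beta^2\cos^2(\pi/B)/m}.$$
Sum over the at most $(en/k)^k$ communities.

### Misses

Condition on $(S^*,\Theta)$. The tests are rotation invariant, so we may assume $\Theta=0$. We bound each statistic from below using the planted set and phase.

**(D1) and (D3).** A miss requires a planted observation outside $[-\tau/2,\tau/2]$. For the hard cluster this never happens.

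For the von Mises signal, put $a=\pi\tau$. Sine is concave and nonnegative on $[0,\pi]$, so for $a\le u\le\pi$,
$$\cos a-\cos u=\int_a^u\sin y\,dy\ge\tfrac12(u-a)(\sin a+\sin u)\ge\tfrac12(u-a)\sin a .$$
A union bound over the $m$ planted edges now gives
$$p_{\rm miss}\le\frac m{\pi I_0(\kappa)}\int_a^\pi e^{\kappa\cos u}\,du\le\frac{2m\,e^{\kappa\cos a}}{\pi I_0(\kappa)\,\kappa\sin a}.$$

**(D2).** The number of observations in $[-\tau/2,\tau/2]$ is a sum of independent indicators with total mean $N\tau+g=\gamma+c\sigma$. Its variance is at most its mean. For the hard cluster the planted indicators are constant, so the variance is at most $(N-K)\tau$. In either case the variance is at most $\sigma^2$, and Chebyshev's inequality gives $p_{\rm miss}\le c^{-2}$. If $\sigma=0$, the count equals $\gamma$ and there is no miss.

**(D4).** For $\ell\in S^*$ put $\xi_\ell=A-\cos2\pi X_\ell$. A miss implies $\sum_{\ell\in S^*}\xi_\ell\ge mA-\beta=\epsilon mA/4$.

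The function $t\mapsto\log\mathbb Ee^{t\xi_\ell}$ and its derivative vanish at $0$. Its second derivative is the variance of a cosine under a tilted law, so it is at most $1$. Hence (5) applies with $v=1$ and gives $p_{\rm miss}\le e^{-\epsilon^2mA^2/32}$.

This completes the proof of the theorem. $\blacksquare$

## 4. Comparison with the original proof

| Step | In [1] | Here |
|---|---|---|
| Second moment | A computation for each of the four models | Lemma 1 |
| Overlap of planted sets | Hoeffding's convex-order theorem for the hypergeometric law, cited | The binomial theorem, (3) |
| Von Mises correlation | An explicit Bessel formula, a separate lemma for its integral, and a chord bound | Never computed, since (1) holds for every density |
| Hard-cluster correlation | All moments of the arc overlap, then resummation by integrating a generating function | One linear substitution |
| Unknown phase | Arcs anchored at data points, and an inscribed polygon | Lemma 2 |
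| Flat misses | Binomial and Poisson-binomial Chernoff bounds | One use of Chebyshev's inequality |

The main saving is in the converses. They never require the overlap generating function $\mathbb Ez^{J}$ at arguments $z<1$, and for $z\ge1$ the expansion in (3) has only nonnegative terms. The shape of the signal enters only in (I3).

## 5. Two complements

Neither is used in the proof of the theorem.

### 5.1 The printed constant in Theorem 4(a)

For the von Mises community interval test, [1] states
$$p_{\rm miss}\le\frac{m\,e^{\kappa\cos\pi\tau}}{2\pi^2I_0(\kappa)\,\kappa\sin\pi\tau}. \tag{6}$$
To see that this fails, fix any $n\ge3$, take $k=3$ and $\pi\tau=\kappa^{-1/2}$, and let $\kappa\to\infty$. Since $I_0(\kappa)\sim e^\kappa/\sqrt{2\pi\kappa}$, the right side of (6) tends to
$$\frac{3\sqrt{2\pi}\,e^{-1/2}}{2\pi^2}<0.24 .$$

Every other triangle has at least two uniform labels, so it triggers the test with probability at most $2\tau\to0$. The three planted variables $2\pi\sqrt\kappa\,(X_\ell-\Theta)$, with differences taken in $[-1/2,1/2)$, converge in law to independent standard normals $Z_1,Z_2,Z_3$. Hence $p_{\rm miss}\to\Pr(D>2)$, where $D=\max Z_j-\min Z_j$.

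The variable $V=\frac13\sum_{j<j'}(Z_j-Z_{j'})^2$ is chi-squared with two degrees of freedom, and $V\le\frac23D^2$. Therefore
$$\Pr(D>2)\ge\Pr(V>8/3)=e^{-4/3}>0.26,$$
which contradicts (6).

### 5.2 The sharp constant for the flat hard cluster

Fix $0<\alpha<1/2$ and $c>0$, and let
$$K=\lfloor N^\alpha\rfloor,\qquad\tau=\frac{K^2}{cN\log N}.$$
Ameen and Hajek obtain impossibility for $c<1-2\alpha$ and detection for $c>2$. Formula (2) works one phase at a time, so it is easy to truncate, and this lets us close the gap. The answer corresponds to the $\sqrt{2\log(1/\tau)}$ boundary known for related interval-detection problems [3, 6].

**Proposition.** Weak detection is impossible if $c<2(1-2\alpha)$. Strong detection is possible if $c>2(1-2\alpha)$.

*Proof.* Note that $1/\tau=N^{1-2\alpha+o(1)}$.

*Impossibility.* Put $M=1/(\tau\log N)$ and $\tilde L=\int\min(L_\theta,M)\,d\theta\le L$. By (2), $\mathbb E_P[L_\theta\mid\Theta]\le1$ when $\theta$ is at distance at least $\tau$ from $\Theta$. Writing $P_0$ for the law given $\Theta=0$, we get
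$$\mathbb E_Q\tilde L^2\le\mathbb E_P\tilde L\le1+2\tau M=1+o(1),\qquad\mathbb E_Q\tilde L=\mathbb E_Q\min(L_0,M)\ge P_0(L_0\le M).$$
If $P_0(L_0\le M)\to1$, then $\mathbb E_Q(\tilde L-1)^2\to0$, and so
$$\mathrm{TV}=\mathbb E_Q(1-L)_+\le\mathbb E_Q|1-\tilde L|\to0 .$$

Under $P_0$ the planted arc contains $K+Z$ points, where $Z$ is binomial with mean $\nu=(N-K)\tau$. Thus
$$L_0=\frac{\binom{K+Z}K}{\binom NK\tau^K}\le\prod_{j=1}^K\frac{Z+j}\nu,\qquad\log L_0\le\frac{K(K+1)}{2\nu}+\frac{K(Z-\nu)}\nu .$$
The first term is $(c/2+o(1))\log N$. The second has mean zero and variance at most $K^2/\nu=O(\log N)$. Since $\log M=(1-2\alpha+o(1))\log N$, Chebyshev's inequality gives $P_0(L_0\le M)\to1$ when $c<2(1-2\alpha)$.

*Detection.* Choose $\eta\in(0,1/2)$ with $(1-2\eta)^2c>2(1-2\alpha)$, and put $\Delta=(1-2\eta)K$. Take $\lceil1/(\eta\tau)\rceil$ equally spaced arcs of length $\tau$. Reject if one of them contains at least $N\tau+\Delta$ points. By (4) and $K=o(N\tau)$,
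$$p_{\rm fa}\le N^{1-2\alpha-(1-2\eta)^2c/2+o(1)}\to0 .$$
Given $(S^*,\Theta)$, one of these arcs covers a fraction at least $1-\eta$ of the planted arc. Its count has mean at least $N\tau+\Delta+(\eta-\tau)K$ and variance at most $N\tau+K=o(K^2)$. Chebyshev's inequality gives $p_{\rm miss}\to0$. $\square$
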